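\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\P{\mathbb P}
\newcommand\E{\mathbf E\,}
\newcommand\Var{\mathbf{Var}\,}
\newcommand\Po{\operatorname{Po}}
\newcommand\Bi{\operatorname{Bi}}
\newcommand\eps{\varepsilon}
\newcommand\ga{\alpha}
\newcommand\gl{\lambda}
\newcommand\gd{\delta}
\newcommand\kk{\kappa}
\newcommand\bpsi{\overline\psi}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\GG{\mathbf G}
\newcommand\zz{\mathbf 0}
\newcommand\dtv{d_{\mathrm{TV}}}

\begin{document}

\begin{center}
{\LARGE\bf Fillup Levels and the Distribution of\\[4pt] Search Time in LC Tries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In an $\ga$-LC trie, the top levels of a trie that are filled to a fraction at
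least $\ga$ are merged into one node, and the construction is repeated below.
For $n$ strings from a biased memoryless source and fixed $\ga<1$, Janson and
Szpankowski proved that the $\ga$-fillup level $F_n(\ga)$ is concentrated on two
values, and that the search time $D_n(\ga)$ is asymptotic in probability to
$C\ln\ln n$. We strengthen both results. For every source of finite energy and
every sequence $\ga_n\in(0,1]$, we give a necessary and sufficient condition for
two-point concentration of $F_n(\ga_n)$ and identify the two points. For every
quasi-Bernoulli source, biased or not, we determine $D_n(\ga)$ up to an additive
$O(1)$ with exponential tails, uniformly in $0<\ga\le1$. In particular the search
time has bounded variance. Finally, for biased Markov sources and fixed
$\ga\le1$, we prove that $D_n(\ga)$ has an asymptotic distribution. It oscillates
with $\ln\ln n$, and for arithmetic sources it has $\ln n$ as a second periodic
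parameter. The last two results appear to be new even for memoryless sources and
the original LC tries ($\ga=1$).
\end{abstract}

\section{Introduction}

A \emph{trie} stores $n$ strings in a tree whose internal nodes are the prefixes
shared by at least two of them. For random strings a search visits order $\ln n$
nodes. Andersson and Nilsson \cite{an93} shortened the search by merging the
complete levels at the top of the trie into one node of large degree, and
treating the remaining subtries in the same way. The result is the
\emph{level-compressed trie}, or LC trie. In applications to IP address lookup it
proved useful also to merge levels in which only a fraction $\ga$ of the nodes is
present \cite{nk99}. This gives the \emph{$\ga$-LC trie}. Its analysis involves
two parameters: the last level $F_n(\ga)$ that is filled to a fraction $\ga$, and
the depth $D_n(\ga)$ of a typical string after compression.

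Consider a binary memoryless source with probabilities $p$ and $q=1-p$. The first
order of $F_n(1)$ was found by Pittel \cite{pittel85}, and its concentration on
two values is due to Devroye \cite{devroye92} and Knessl and Szpankowski
\cite{ks04}. For fixed $\ga<1$, Janson and Szpankowski \cite{js07} proved that
with high probability (whp) $F_n(\ga)\in\{k_n,k_n+1\}$, where
\begin{equation}\label{eJS}
k_n=\frac{\ln n}{b}-\frac{\sigma}{b^{3/2}}\,\Phi^{-1}(\ga)\sqrt{\ln n}+O(1).
\end{equation}
Here $b=\ln(1/\sqrt{pq})$, $\sigma=\frac12|\ln(p/q)|$, and $\Phi$ is the standard
normal distribution function.

For $p=1/2$, the search time $D_n(1)$ grows like $\log^*n$
\cite{an93,devroye01}. For $p\ne1/2$ and fixed $\ga$,
\begin{equation}\label{eold}
D_n(\ga)=(1+o(1))\,\frac{\ln\ln n}{-\ln(1-h/\beta)}\qquad\text{in probability},
\end{equation}
where $h$ is the entropy. For $\ga=1$ this holds with $\beta=\ln(1/\min(p,q))$,
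by Devroye and Szpankowski \cite{ds05}; see Reznik \cite{reznik05} for the mean.
For $\ga<1$ it holds with $\beta=b$, by \cite{js07}, where an extension to Markov
sources is also mentioned but not carried out. We know of no estimate more
precise than \eqref{eold}. It says nothing about the fluctuations of the search
time, or about the passage from one constant to the other as $\ga\to1$.

In this paper we answer these questions. We first find the exact range of
$\ga=\ga_n$ in which $F_n(\ga)$ is concentrated on two points, for a class of
sources that need not even be stationary. We then reduce the error in
\eqref{eold} from $o(\ln\ln n)$ to $O(1)$, which is optimal, with a centering
valid uniformly in $\ga$. For Markov sources we go on to prove that the remaining
$O(1)$ term has a periodically varying limit law.

The Poisson model and the recursive description of the depth are taken from
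\cite{js07}. The main new ingredient is a coalescence property: two runs of the
compression, started at nearby depths of the same trie, merge before they end.

Section~\ref{Smain} states the results. The fillup level is treated in a Poisson
model in Section~\ref{Spo}, and for fixed $n$ in Section~\ref{Sdepo}. The two
theorems on the search time are proved in Sections~\ref{Sdepth} and~\ref{Slaw}.

\section{Main Results}\label{Smain}

A \emph{source} is a probability measure $P$ on infinite binary strings. For a
finite word $w$, let $P(w)$ be the probability that a string begins with $w$. We
assume $P(w)>0$ for all $w$, and write $S(w)=-\ln P(w)$ and
$P_v(w)=P(vw)/P(v)$. We use three classes of sources, each contained in the
previous one.
\begin{itemize}
\item $P$ has \emph{finite energy} if there is a constant $\Lambda$ such that
$P(w')\le\Lambda P(w)$ whenever $w'$ is obtained from $w$ by changing one letter.
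Then $\gd\le P_v(0)\le1-\gd$ with $\gd=1/(1+\Lambda)$. We put
$\theta=-\ln(1-\gd)$.
\item $P$ is \emph{quasi-Bernoulli} if $K^{-1}P(w)\le P_v(w)\le KP(w)$ for some
$K$ and all $v,w$. Examples are Gibbs measures of H\"older potentials and hidden
Markov sources with positive parameters.
\item $P$ is \emph{Markov} (of order $m\ge1$) if, for $|v|\ge m$, $P_v$ depends
only on the last $m$ letters of $v$, called its \emph{context}. This includes
memoryless sources.
\end{itemize}
The letters $c,C$ denote positive constants that may change from line to line.

Take $n\ge2$ independent strings from $P$. A node $w$ is \emph{filled} if at
least two strings begin with $w$. Let $X_k$ be the number of filled nodes at level
$k$. The proportion $X_k/2^k$ is nonincreasing in $k$, and for $0<\ga\le1$ we let
\[
F_n(\ga)=\max\{k:X_k\ge\ga2^k\}.
\]
As in \cite{js07}, one \emph{step} of the compression merges the levels
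$0,\dots,F_n(\ga)$ into a node. The procedure is then repeated at each filled node
of level $F_n(\ga)+1$. The search time $D_n(\ga)$ is the number of steps needed to
isolate the first string, which we call $\xi$. Its prefix of length $k$ is
$\xi|_k$.

Let $\psi(t)=\P(\Po(t)\ge2)=1-(1+t)e^{-t}$, and put
\[
\mu_k(\gl)=\sum_{|w|=k}\psi(\gl P(w)),\qquad
a_k=\min\bigl(\ga2^k,\,2^k-\tfrac12\bigr).
\]
Define the \emph{threshold} $u_k=u_k(\ga)$ by $\mu_k(e^{u_k})=a_k$. We shall see
that $u_{k+1}-u_k\ge\theta$. Choose $k_n$ so that $u_{k_n+1}$ is a threshold
nearest to $\ln n$.

\begin{theorem}\label{T1}
Let $P$ have finite energy, and let $\ga=\ga_n\in(0,1]$ be arbitrary. Then
$k_n\to\infty$, and the following hold.
\begin{enumerate}
\item[(i)] If $\ga2^{k_n}\to\infty$, then whp $F_n(\ga)\in\{k_n,k_n+1\}$. If in
addition $\ln n-u_{k_n+1}$ is bounded away from $0$, then whp $F_n(\ga)=k_n+1$
when this difference is positive, and $F_n(\ga)=k_n$ when it is negative.
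\item[(ii)] If $\ga2^{k_n}=O(1)$, then no sequence of intervals of bounded length
contains $F_n(\ga)$ whp.
\end{enumerate}
For a memoryless source, $\ga2^{k_n}\to\infty$ if and only if
$\ga n^{2/h_2}\to\infty$, where $h_2=-\log_2(p^2+q^2)$.
\end{theorem}

Part (i) covers every fixed $\ga\le1$ and every sequence $\ga_n\to1$. Let $U_k$
be a uniformly random word of length $k$, and define
\[
h=\lim\frac{\E S(\xi|_k)}k,\qquad b=\lim\frac{\E S(U_k)}k,\qquad
b_\infty=\lim\frac{\max_{|w|=k}S(w)}k .
\]
These limits exist for quasi-Bernoulli sources (Lemma~\ref{Lqb}).

\begin{corollary}\label{C2}
For a Markov source and fixed $\ga\in(0,1)$, the integer $k_n$ satisfies
\eqref{eJS} with $\sigma^2=\lim\Var S(U_k)/k$.
\end{corollary}

We turn to the search time. A quasi-Bernoulli source is \emph{flat} if
$c\le2^{|w|}P(w)\le C$ for all $w$, and \emph{biased} otherwise. In the biased
case $0<h<\ln2\le b\le b_\infty$. Put
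\[
\chi(\beta)=\frac1{-\ln(1-h/\beta)},\qquad
L=\ln\frac1{\ga(1-\ga)},\qquad L'=\ln\frac1{1-\ga},
\]
with $L=L'=\infty$ for $\ga=1$. Let $\ln^+x=\ln\max(x,1)$, and let $\log^*x$ be the
number of applications of $\log_2$ needed to bring $x$ to at most $1$.

\begin{theorem}\label{T3}
Let $P$ be quasi-Bernoulli, and put
\[
\phi_n(\ga)=
\begin{cases}
\chi(b)\,\ln^+\dfrac{\ln n}{L}+\chi(b_\infty)\,\ln^+\min(\ln n,L')
 &\text{if $P$ is biased},\\[8pt]
\log^*\min\bigl(n,1/(1-\ga)\bigr)&\text{if $P$ is flat}.
\end{cases}
\]
There are $c,C>0$, depending only on $P$, such that for all $n\ge2$,
$0<\ga\le1$ and $t\ge0$,
\[
\P\bigl(|D_n(\ga)-\phi_n(\ga)|>t\bigr)\le Ce^{-ct}.
\]
In particular $\E D_n(\ga)=\phi_n(\ga)+O(1)$ and $\Var D_n(\ga)=O(1)$, uniformly
in $\ga$.
\end{theorem}

For a biased source, the choice of a fixed $\ga\in(0,1)$ thus changes the search
time by a bounded amount only. The transition to the full LC trie is linear in
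$\ln\ln(1/(1-\ga))$, and it is complete at $\ga=1-1/n$. For a flat source, such as
$p=1/2$, every fixed $\ga<1$ gives a search time that is $O(1)$ in mean.

To state the limit law, we need the \emph{span} $d$ of a Markov source. It is the
largest $d>0$ such that $\lim_jS(w^j)/j\in d\mathbb Z$ for every nonempty word
$w$. If there is no such number, we let $d=0$. For a memoryless source, $d>0$
exactly when $\ln p/\ln q$ is rational. Let $\mathbb T=\mathbb R/d\mathbb Z$ if
$d>0$, and let $\mathbb T$ be a single point if $d=0$. We write $\dtv$ for total
variation distance.

\begin{theorem}\label{T4}
Let $P$ be a biased Markov source and fix $\ga\in(0,1]$. Put $\beta=b$ if
$\ga<1$ and $\beta=b_\infty$ if $\ga=1$, and let $\chi=\chi(\beta)$. There are
probability distributions $\pi_{t,s}$ on $\mathbb Z$, continuous in
$(t,s)\in\mathbb R\times\mathbb T$ and satisfying
$\pi_{t+1,s}(j+1)=\pi_{t,s}(j)$, such that
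\[
\dtv\bigl(D_n(\ga),\ \pi_{\chi\ln\ln n,\,\ln n}\bigr)\to0 .
\]
Each $\pi_{t,s}$ has unbounded support. Moreover,
\begin{align*}
\E D_n(\ga)&=\chi\ln\ln n+\Psi_1(\chi\ln\ln n,\ln n)+o(1),\\
\Var D_n(\ga)&=\Psi_2(\chi\ln\ln n,\ln n)+o(1),
\end{align*}
where $\Psi_1$ and $\Psi_2>0$ are continuous functions on
$(\mathbb R/\mathbb Z)\times\mathbb T$.
\end{theorem}

Hence the fluctuations in Theorem~\ref{T3} really are of order one. Unlike the
fillup level, the search time is not concentrated on boundedly many values. Our
proof gives no closed form for $\pi_{t,s}$, and we leave open whether
Theorem~\ref{T4} extends to biased quasi-Bernoulli sources that are not Markov.

\section{Poissonization}\label{Spo}

Let the strings arrive according to a Poisson process of rate one, and let
$X_k(\gl)$ be the number of filled nodes at level $k$ at time $\gl$. It is
nondecreasing in $\gl$. It is also a sum of independent indicators with means
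$\psi(\gl P(w))$, so its mean is $\mu_k(\gl)$. Put $\bpsi=1-\psi$ and
$\nu_k=2^k-\mu_k$. Note that $X_k\ge\ga2^k$ if and only if $X_k\ge a_k$.

\begin{theorem}\label{T5}
Let $P$ have finite energy, and let $k\ge3$, $a_k\ge1$ and $0<\eps\le1$. With
$\omega=\min(a_k,\ln k)^{1/2}$,
\[
\P\bigl(X_k(e^{u_k+2\eps})<a_k\bigr)+\P\bigl(X_k(e^{u_k-2\eps})\ge a_k\bigr)
\le\frac{C}{\eps^2\omega},
\]
where $C$ depends only on $\Lambda$.
\end{theorem}

We begin with two lemmas.

\begin{lemma}\label{Lspace}
Uniformly in $\ga$, we have $u_{k+1}\ge u_k+\theta$ and $u_k\le C(k+1)$.
\end{lemma}

\begin{proof}
The first claim follows from $\mu_{k+1}(\gl)\le2\mu_k((1-\gd)\gl)$ and
$a_{k+1}\ge2a_k$. For the second, $\bpsi(t)\le2e^{-t/2}$ gives
$\nu_k(\gl)\le2^{k+1}\exp(-\gl\gd^k/2)$, while $\nu_k(e^{u_k})\ge1/2$.
\end{proof}

Fix $k\ge3$, and abbreviate $\mu(u)=\mu_k(e^u)$ and $\nu(u)=\nu_k(e^u)$.

\begin{lemma}\label{Lder}
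For every $u$,
\[
\Var X_k(e^u)\le\mu'(u)\qquad\text{and}\qquad
\mu'(u)\ge c\min\bigl(\mu(u),\sqrt k,\nu(u)\ln k\bigr).
\]
\end{lemma}

\begin{proof}
With $t_w=e^uP(w)$ we have $\mu'(u)=\sum_wt_w^2e^{-t_w}$. Since
$\psi(t)\le\frac12\min(t,t^2)\le t^2/(1+t)$, we have
$\psi(t)\bpsi(t)\le t^2e^{-t}$. This gives the variance bound.

If all $t_w\le1$, then $\mu'\ge c\mu$. Suppose that some $t_w\le1$ and some
$t_w>1$. Changing one letter at a time, we find a word with $t_w\in[1,\Lambda]$.
Its $k$ neighbours in the cube $\{0,1\}^k$ have values in
$[\Lambda^{-1},\Lambda^2]$, so $\mu'\ge ck$.

Finally suppose that $t_*=\min_wt_w>1$. If $t_*\le(\ln k)/(2\Lambda)$, each
neighbour of a minimizing word contributes at least $k^{-1/2}$, so
$\mu'\ge\sqrt k$. Otherwise we use $t^2e^{-t}\ge t\bpsi(t)/2$ for $t\ge1$, and
obtain $\mu'\ge t_*\nu/2\ge c\,\nu\ln k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
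If $\nu(u_k+\eps)\le1/\omega$, then level $k$ is full at time $e^{u_k+\eps}$ with
probability at least $1-1/\omega$. Otherwise Lemma~\ref{Lder} gives
$\mu'\ge c\omega$ on $[u_k,u_k+\eps]$, so $\mu(u_k+\eps)-a_k\ge c\eps\omega$. By
monotonicity and Chebyshev's inequality, for every $u\in[u_k+\eps,u_k+2\eps]$,
\[
\P\bigl(X_k(e^{u_k+2\eps})<a_k\bigr)\le\frac{\mu'(u)}{(\mu(u)-a_k)^2}.
\]
The integral of the right side over this interval is at most $1/(c\eps\omega)$.
This bounds the first probability.

On $[u_k-\eps,u_k]$ we have $\nu\ge1/2$. Hence either $\mu(u_k-\eps)\le a_k/2$, or
$\mu'\ge c\omega$ on the whole interval. In both cases
$a_k-\mu(u_k-\eps)\ge c\eps\omega$. The same integration, now over
$[u_k-2\eps,u_k-\eps]$, bounds the second probability.
\end{proof}

\section{Depoissonization}\label{Sdepo}

For fixed $\eps>0$, whp the $n$th string arrives between the times $ne^{-\eps}$
and $ne^\eps$. On this event,
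\begin{equation}\label{edepo}
X_k(ne^{-\eps})\le X_k\le X_k(ne^\eps)\qquad\text{for all }k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{Lspace} and the choice of $k_n$, we have $k_n\to\infty$ and
\[
u_{k_n}+\theta/2\le\ln n\le u_{k_n+2}-\theta/2 .
\]
For (i), apply Theorem~\ref{T5} and \eqref{edepo}, with $\eps=\theta/6$, at the
levels $k_n$ and $k_n+2$. If $|\ln n-u_{k_n+1}|\ge3\eps$ for some fixed $\eps$, the
same argument decides level $k_n+1$.

For (ii), note that $\psi(t)/t^2=\int_0^1se^{-ts}\,ds$ is decreasing. Thus
$\psi(t/A)\ge\psi(t)/A^2$ for $A\ge1$, and
$\mu_k/4\le\mu_{k+1}\le2\mu_k$. Let $k^*$ be the largest $k\le k_n+2$ with
$\mu_k(n)\ge1/2$. Then $k^*\to\infty$. Since $\mu_{k_n+2}(n)\le a_{k_n+2}=O(1)$,
we also have $\mu_{k^*}(n)=O(1)$.

Fix $j$, and let $k=k^*\pm j$ and $\gl\in\{n/2,2n\}$. Then $\mu_k(\gl)$ is bounded
away from $0$ and $\infty$. Comparing a word with its $k$ neighbours gives
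\begin{equation}\label{esmall}
\max_{|w|=k}\psi(\gl P(w))\le\Lambda^2\mu_k(\gl)/k\to0 .
\end{equation}
So $X_k(\gl)$ is within $o(1)$ in total variation of $\Po(\mu_k(\gl))$. As
$\ga2^k=O(1)$, each of the events $X_{k^*-j}(2n)=0$ and
$X_{k^*+j}(n/2)\ge\ga2^{k^*+j}$ has probability bounded away from $0$. By
\eqref{edepo}, so does each of the events $F_n(\ga)<k^*-j$ and
$F_n(\ga)\ge k^*+j$. This proves (ii).

For a memoryless source, put $H=(2/h_2)\log_2n$. Then
$\mu_k(n)\le\frac12n^2(p^2+q^2)^k$, with asymptotic equality under
\eqref{esmall}. If $\ga2^{k_n}=O(1)$, it follows that $k^*=H+O(1)$, so
$\ga2^H=O(1)$. Conversely, let $\ga2^H=O(1)$. Either $k_n\le H$ or
$a_{k_n}\le\mu_{k_n}(n)\le1/2$, so $\ga2^{k_n}=O(1)$. Applying this to
subsequences gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Let $\Gamma$ have density $te^{-t}$ on $(0,\infty)$ and be independent of $U_k$.
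Then
\[
2^{-k}\mu_k(e^y)=\P\bigl(S(U_k)+\ln\Gamma\le y\bigr).
\]
Up to a bounded term, $S(U_k)$ is a sum of $k$ terms of a bounded stationary
$m$-dependent sequence with mean $b$. The variance of this sum is
$\sigma^2k+O(1)$. If $\sigma>0$, the Berry--Esseen theorem for such sums
\cite[Theorem 2.6]{cs04} gives a normal approximation with uniform error
$O(k^{-1/2})$. Since $\E|\ln\Gamma|<\infty$, the probability above is then
$\Phi((y-bk)/(\sigma\sqrt k))+O(k^{-1/2})$. If $\sigma=0$, then
$S(U_k)+\ln\Gamma-bk$ is tight. In either case, with
$\bar u_k=bk+\sigma\Phi^{-1}(\ga)\sqrt k$ and a suitable $C$, we have for large $k$
\begin{equation}\label{eBE}
2^{-k}\mu_k(e^{\bar u_k-C})\le\ga-k^{-1/2},\qquad
2^{-k}\mu_k(e^{\bar u_k+C})\ge\ga+k^{-1/2}.
\end{equation}
Hence $u_k=\bar u_k+O(1)$, and inversion gives \eqref{eJS}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{Sdepth}

We first describe the idea in the biased case. A step applied to $e^x$ strings
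reads about $x/b$ letters when $x$ is much larger than $L$. When $x<L'$ it is a
step of the full LC trie, and reads about $x/b_\infty$ letters. Each letter
decreases $x$ by about $h$. So $\ln x$ decreases at two constant rates, which
give the two terms of $\phi_n$. The errors are geometrically small in the number
of steps that remain, and their sum is therefore bounded.

Let $Z_j$ be the number of strings that remain with $\xi$ after $j$ steps, so
that $Z_0=n$. A step is determined by the letters it reads. Hence, given the
first $j$ steps, these $Z_j$ strings continue independently according to $P_v$,
where $v$ is the part of $\xi$ read so far. All estimates in this section are
uniform in $v$ and $\ga$.

A step that does not isolate $\xi$ ends at a level $k\ge1$ with
$1\le X_k<\ga2^k$. It therefore reads at least $\max(1,\log_2(1/\ga))$ letters.
This gives the crude bound
\begin{equation}\label{ecrude}
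\P(D_n(\ga)>t)\le n(1-\gd)^{t\max(1,\log_2(1/\ga))},\qquad t=0,1,2,\dots
\end{equation}

The next two lemmas describe one step applied to $n$ strings from $P_v$.

\begin{lemma}\label{Lbias}
Let $P$ be biased, and put $x=\ln n$ and $x'=\ln Z_1$. There is
$\eps\in(0,1/4]$, depending only on $P$, such that the following hold with
probability $1-O(x^{-\eps})$.
\begin{enumerate}
\item[(a)] If $x\ge L$, then $x'=(1-h/b)x+O(x^{1-\eps}+\sqrt{xL})$.
\item[(b)] If $x<L'$, then $x'=(1-h/b_\infty)x+O(x^{1-\eps})$.
\item[(c)] Always $x'\le(1-h/b_\infty)x+Cx^{1-\eps}$. If $\ga\ge1/2$, then also
$x'\ge(1-h/\ln2)x-Cx^{1-\eps}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{Lflat}
Let $P$ be flat and $C\le z\le n$. With probability $1-O(z^{-c})$ the following
hold.
\begin{enumerate}
\item[(a)] If $1-\ga\ge1/z$ or $z=n$, then $Z_1\le C\ln z$.
\item[(b)] If $1-\ga\le1/z$, then $Z_1\ge c\ln z$.
\end{enumerate}
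\end{lemma}

We deduce the theorem from these lemmas and prove them afterwards. It suffices to
show that, for all large $s$,
\begin{equation}\label{egoal}
\P\bigl(|D_n(\ga)-\phi_n(\ga)|>Cs\bigr)=O(e^{-cs}).
\end{equation}

\medskip\noindent\emph{Biased sources.}
Let $x_j=\ln Z_j$, and let $\phi(x)$ be the formula for $\phi_n(\ga)$ with $\ln n$
replaced by $x$. Call a step \emph{good} if the conclusions of Lemma~\ref{Lbias}
hold. Choose $\varrho<1$, $c_0>0$ and large constants $x_*,M\ge1/c_0$ such that a
step from $x\ge x_*$ is good with probability at least $1/2$, and such a good step
satisfies
\[
x'\le\varrho x,\qquad\text{and also}\quad x'\ge c_0x\quad
\text{if $\ga\ge1/2$ or $x\ge ML$}.
\]
Let $e^s\ge x_*$. Let $T$ be the first $j$ such that $x_j<e^s$, or such that
$\ga<1/2$ and $x_j<ML$.

Before the first bad step, the $x_j$ decrease at least geometrically. Summing the
conditional probabilities $O(x_j^{-\eps})$, we see that all steps before $T$ are
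good with probability $1-O(e^{-\eps s})$. Assume this event. For $j<T$, parts (a)
and (b) of Lemma~\ref{Lbias} give
\[
\phi(x_j)-\phi(x_{j+1})=
\begin{cases}
1+O\bigl(x_j^{-\eps}+\sqrt{L/x_j}\bigr)&\text{if }x_j\ge ML,\\
1+O(x_j^{-\eps})&\text{if }x_j<L'.
\end{cases}
\]
The errors are dominated by geometric series with bounded sums. The other steps
have $\ga\ge1/2$ and $L'\le x_j<ML\le2ML'$. There are $O(1)$ of them, and each
changes $\phi$ by $O(1)$. Since $0\le\phi(x_T)\le Cs$, we obtain
\begin{equation}\label{eT}
T=\phi(x_0)-\phi(x_T)+O(1)=\phi_n(\ga)+O(s).
\end{equation}

It remains to show that at most $Cs$ further steps are needed, with probability
$1-O(e^{-s})$. If $\ga<1/2$ and $x_T<ML\le2M\ln(1/\ga)$, this follows from
\eqref{ecrude}. Suppose that $x_T<e^s$. Call a step a success if $x\ge x_*$ and
$x'\le\varrho x$, or if $x<x_*$ and the number of strings decreases. Each step is a
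success with conditional probability at least $\gd$, the $x_j$ never increase, and
$O(s)$ successes isolate $\xi$. A Chernoff bound completes the proof of
\eqref{egoal}.

We record two consequences for fixed $\ga$, with $\beta$ as in Theorem~\ref{T4}
and $\kk=h/\beta$. First, if $r=(1-\kk)^j\ln n$ is large, then
\begin{equation}\label{ephase}
\ln Z_j=r\bigl(1+O(r^{-\eps})\bigr)\quad\text{with probability }1-O(r^{-\eps}).
\end{equation}
Indeed, take $e^s=r/2$ and multiply the relations
$x_{i+1}/x_i=(1-\kk)(1+O(x_i^{-\eps}))$ for $i<T$. The product shows both that
$T>j$ and that \eqref{ephase} holds. Second,
\begin{equation}\label{eunb}
\liminf_{n\to\infty}\P\bigl(D_n(\ga)>\phi_n(\ga)+t\bigr)>0\qquad\text{for every }t.
\end{equation}
To see this, take $s$ to be a large constant. With probability at least $1/2$,
\eqref{eT} holds and $2\le Z_T\le C$. With conditional probability at least
$\gd^{C\ell}$, all these strings continue with $\ell$ zeros. While they agree, each
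step reads at most $\log_2(1/\ga)+1$ letters. Now take $\ell$ large.

\medskip\noindent\emph{Flat sources.}
Put $z_j=\min(Z_j,1/(1-\ga))$, and let $T$ be the first $j$ with $z_j<e^s$. Both
parts of Lemma~\ref{Lflat} apply with $z=z_j$. Summing the error probabilities as
before, we have with probability $1-O(e^{-cs})$
\[
c\ln z_j\le z_{j+1}=Z_{j+1}\le C\ln z_j\qquad(j<T).
\]
By induction, $z_j$ is then within a fixed factor of the $j$th iterated logarithm
of $z_0$, as long as the latter exceeds a constant. Thus $T=\log^*z_0+O(s)$. If
$Z_T<e^s$, then \eqref{ecrude} gives \eqref{egoal}. Otherwise $T=0$ and
$1-\ga>e^{-s}$. Lemma~\ref{Lflat}(a) with $z=e^s$ then gives $Z_1\le Cs$ with
probability $1-O(e^{-cs})$, and \eqref{ecrude} applies after this step.

\medskip
To prove Lemmas~\ref{Lbias} and~\ref{Lflat}, we need some facts about the source.
The stationary measure used below is a standard device (see \cite{bh10}), and the
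doubling of variances is familiar from the theory of mixing sequences
\cite{ibragimov}.

\begin{lemma}\label{Lqb}
Let $P$ be quasi-Bernoulli. Then $\E S(U_k)=bk+O(1)$ and
$\max_{|w|=k}S(w)=b_\infty k+O(1)$. For some $\eps\in(0,1/4]$,
\[
\E\bigl(S(\xi|_k)-hk\bigr)^2=O(k^{2-4\eps}).
\]
Either $P$ is flat or $0<h<\ln2\le b\le b_\infty$.
\end{lemma}

\begin{proof}
We have $|S(vw)-S(v)-S(w)|\le\ln K$. By Fekete's lemma, a sequence with
$A_{j+k}=A_j+A_k+O(1)$ is linear up to $O(1)$. This gives the first two claims.

Let $\tilde P$ be a limit point of the Ces\`aro averages of the shifts of $P$. It
is stationary, and $K^{-1}P\le\tilde P\le KP$. Under $\tilde P$, the mean of
$S(\xi|_k)$ is $hk+O(1)$ for some $h$, again by Fekete's lemma. Let $s_k$ be its
standard deviation. Since $\tilde P(vw)\ge K^{-4}\tilde P(v)\tilde P(w)$, the
joint law of two consecutive blocks is a mixture of the product law, with weight
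$K^{-4}$, and another law with the same marginals. The values of $S$ on the two
blocks thus have correlation at most $1-K^{-4}$, and
\[
s_{2k}\le(4-2K^{-4})^{1/2}s_k+\ln K .
\]
Define $\eps$ by $(4-2K^{-4})^{1/2}=2^{1-2\eps}$. Then $s_k=O(k^{1-2\eps})$ for
powers of two. The same follows for all $k$ from $s_{j+k}\le s_j+s_k+\ln K$ and
binary expansion. As $P\le K\tilde P$, the second moment bound holds under $P$,
and $h$ is the limit defined in Section~\ref{Smain}.

Clearly $h\ge\theta$, and $b\ge\ln2$ by Jensen's inequality. Finally, $h$ is the
entropy rate of the stationary measure $\tilde P$. So $h<\ln2$ unless $\tilde P$
is uniform, in which case $P$ is flat.
\end{proof}

Let $W_k$ be the number of strings that begin with $\xi|_k$. It is nonincreasing
in $k$, and $Z_1=W_{F_n(\ga)+1}$. Given $\xi$, the law of $W_k-1$ is
$\Bi(n-1,P_v(\xi|_k))$. We also note that a node $w$ with $nP_v(w)=t$ is filled
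with probability at most $t$, and unfilled with probability at most
$(1+t)e^{-t/2}$.

\begin{proof}[Proof of Lemma~\ref{Lbias}]
We may assume that $x$ is large. By the inequalities of Markov and Chebyshev,
$\ln W_k=\ln^+(nP_v(\xi|_k))+O(\sqrt x)$ with probability $1-O(e^{-\sqrt x})$.
With Lemma~\ref{Lqb}, this gives for each $k=O(x)$
\begin{equation}\label{eW}
\ln W_k=\max(x-hk,0)+O(x^{1-\eps})\quad\text{with probability }1-O(x^{-\eps}).
\end{equation}
By the monotonicity of $W_k$, it remains to locate $F_n(\ga)$.

Let $x\ge L$, and note that $L>1$. Changing a letter changes $S$ by at most
$\ln\Lambda$. By McDiarmid's inequality \cite{mcdiarmid}, for a large $C_1$ the
proportion of words of length $k\ge1$ with $|\ln P_v(w)+bk|>C_1\sqrt{kL}$ is at
most $e^{-L}/2=\ga(1-\ga)/2$. Call these words exceptional. Let $k_\pm$ be
$x/b\pm C_2\sqrt{xL}$, rounded outwards, where $C_2$ is large.

If $k_->0$, every nonexceptional word of length $k_-$ has
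$nP_v(w)\ge e^{\sqrt x}$. All of them are then filled with probability
$1-O(e^{-\sqrt x})$, so $F_n(\ga)\ge k_-$. Every nonexceptional word of length
$k_+$ has $nP_v(w)\le e^{-L-\sqrt x}\le\ga e^{-\sqrt x}$. By Markov's inequality,
with probability $1-O(e^{-\sqrt x})$ fewer than $\ga2^{k_+}/2$ of them are filled,
so $F_n(\ga)<k_+$. Together with \eqref{eW}, this proves (a).

The least likely word of length $k$ has probability $e^{-b_\infty k+O(1)}$. The
same bounds for single nodes therefore give $F_n(1)=x/b_\infty+O(\sqrt x)$ with
probability $1-O(e^{-\sqrt x})$. Always $F_n(\ga)\ge F_n(1)$. If $\ga\ge1/2$, then
$2^{F_n(\ga)}\le n$, because no level has more than $n/2$ filled nodes. This
proves (c). If $x<L'$, then $\ga>1/2$ and $(1-\ga)2^{F_n(\ga)}<1$. Hence
$F_n(\ga)=F_n(1)$, which proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lflat}]
(a) Let $k$ be maximal with $n2^{-k}\ge C_1\ln z$, where $C_1$ is large. Each node
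at level $k$ is unfilled with probability at most $z^{-2}$. So with probability at
least $1-1/z$, the unfilled proportion is less than $1/z$. Under either hypothesis
this implies $F_n(\ga)\ge k$, and thus $Z_1\le W_k$. Now apply a Chernoff bound to
$W_k$, whose conditional mean is of order $\ln z$.

(b) Let $k$ be minimal with $n2^{-k}\le c_1\ln z$, where $c_1$ is small. Then
$2^k\ge z^{3/4}$. Except with probability $e^{-cn}$, we have $X_k\le X_k(2n)$. In
the Poisson model at time $2n$, the nodes are independently unfilled, each with
probability at least $z^{-1/4}$. By Chebyshev's inequality, more than $2^k/z$ of
them are unfilled with probability $1-O(z^{-1/2})$. Then $F_n(\ga)<k$, so
$Z_1\ge W_k$, and a Chernoff bound again applies.
\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{Slaw}

Throughout this section $P$ is a biased Markov source, $\ga$ is fixed, and
$\kk=h/\beta$, so that $1-\kk=e^{-1/\chi}$.

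We shall compare two tries whose values of $\chi\ln\ln n$ nearly agree modulo
$1$. Renewal theory lets us couple them so that their last parts along $\xi$ are
identical. By \eqref{ephase}, the two compressions enter this common part at
nearby depths. The main task is to show that they then merge.

We study the common part in a Poisson model. Let $Q$ be any of the sources $P_v$
with $|v|=m$. This finite family is closed under conditioning on a prefix. The
\emph{environment} consists of $\Po(\gl)$ strings from $Q$, and $\xi$ is a
further independent string from $Q$. For a node $v$, put $y(v)=\ln(\gl Q(v))$. The
law of the environment below $v$ depends only on $y(v)$ and the context at $v$.

Let $F(v)$ be the $\ga$-fillup level of the subtrie at $v$, computed from the
environment alone, with $F(v)=-1$ if $v$ is unfilled. A step started at $v$ ends
at depth
\[
G(v)=|v|+F(v)+1 .
\]
We write $y_t=y(\xi|_t)$ and $G(t)=G(\xi|_t)$. Note that
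$\theta\le y_t-y_{t+1}\le\ln(1/\gd)$. At any depth below $v$, the filled proportion
under $v$ is the average of those under $v0$ and $v1$. Therefore
\begin{equation}\label{echild}
\max\bigl(G(v0),G(v1)\bigr)\ge G(v)\qquad\text{if $v$ is filled}.
\end{equation}

\begin{lemma}\label{Lf}
There are an integer-valued function $f$ on $[0,\infty)$ and a constant $C_0$
such that
\begin{equation}\label{ef}
f(y)-f(y')=(y-y')/\beta+O\bigl(1+\sqrt{|y-y'|}\bigr),
\end{equation}
and $\P(|F(v)-f(y(v))|>C_0)=O(y(v)^{-2})$ whenever $y(v)\ge1$.
\end{lemma}

\begin{proof}
We claim that, for the source $P$ and a suitable $C$,
\begin{gather}
u_{k+j}-u_k=\beta j+O(\sqrt j)\qquad(k\ge0,\ j\ge1),\label{einc}\\
\P\bigl(X_k(e^{u_k+C})<a_k\bigr)+\P\bigl(X_k(e^{u_k-C})\ge a_k\bigr)=O(k^{-2}).
\label{epoly}
\end{gather}
Then $f(y)=\max\{k:u_k\le y\}$ (or $0$ if there is no such $k$) has the required
properties. Here we use Lemma~\ref{Lspace}, and the fact that replacing $P$ by
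$P_v$ changes the intensity of every node by a factor of at most $K$.

For $\ga<1$, both claims follow from \eqref{eBE} and Chebyshev's inequality, since
$\Var X_k(\gl)\le2^k$.

Let $\ga=1$, so that $\nu_k(e^{u_k})=1/2$. Put $t_w=e^{u_k}P(w)$ and
$t_*=\min_wt_w$. The neighbours of a minimizing word show that
$ke^{-\Lambda t_*}\le1/2$. Hence $\bpsi(t_w/2)\le k^{-c}$ for all $w$ when $k$ is
large. Bernoulli's inequality gives $\bpsi(At)\le\bpsi(t)^A$ for $A\ge1$, so
\[
\nu_k(Ae^{u_k})\le k^{-c(A-1)},\qquad
\tfrac12=\nu_k(e^{u_k})\le k^{-c}\nu_k(e^{u_k}/2).
\]
The probability that level $k$ is full lies between $1-\nu_k$ and $e^{-\nu_k}$,
and \eqref{epoly} follows. Next, splitting a word after $j$ letters and using
Lemma~\ref{Lqb},
\[
\nu_k(C\gl e^{-\beta j})\le\nu_{k+j}(\gl)\le2^j\nu_k(c\gl e^{-\beta j}).
\]
Also $\nu_k((j+1)e^{u_k})\le\sum_w\bpsi(t_w)^{j+1}\le2^{-j-1}$. These bounds give
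$-C\le u_{k+j}-u_k-\beta j\le\ln(j+1)+C$, which implies \eqref{einc}.
\end{proof}

Call $v$ \emph{regular} if it is filled, $y(v)\ge1$ and
$|F(v)-f(y(v))|\le C_0$. Let $\cE(Y)$ be the event that, for every $s$ with
$y_s\ge Y$, the node $\xi|_s$ is regular and
\[
|y_s-y_t-h(t-s)|\le y_s^{2/3}\qquad(s\le t\le s+2y_s).
\]
The contexts of $\xi$ form a finite irreducible Markov chain. So $y_t+ht$ is a
martingale with bounded increments plus a bounded term. By Azuma's inequality and
Lemma~\ref{Lf}, the conditions at $s$ fail with conditional probability
$O(y_s^{-2})$, given $\xi|_s$. Thus $\P(\cE(Y))=1-O(1/Y)$. On $\cE(Y)$, for
$y_t\ge Y$ and $Y$ large, we have $G(t)=t+y_t/\beta+O(\sqrt{y_t})$ and hence
$y_{G(t)}=(1-\kk)y_t+O(y_t^{2/3})$.

For an interval $I$ of integers, let $\|I\|=\max I-\min I$, and let $\GG(I)$ be
the smallest interval containing $G(I)$. We say that $I$ \emph{collapses in $j$
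steps} if $\GG^j(I)$ is a single point. Suppose that $Y\to\infty$ and
$y_t=(1+o(1))r$ on $I$. The relative errors $O(y_t^{-1/3})$ are summable along a
geometric sequence, and $y_t$ is monotone. So on $\cE(Y)$,
\begin{equation}\label{ehull}
y_t=(1+o(1))(1-\kk)^jr\qquad\text{for }t\in\GG^j(I),
\end{equation}
uniformly for $(1-\kk)^jr\ge2Y$. In particular, each of these intervals lies
beyond its predecessor, at a distance of order $(1-\kk)^jr$.

The next lemma is the key step. We cannot force a given short interval to
collapse directly. Instead we show that one of many intervals collapses, and that
$\xi$ can be steered into that one.

\begin{lemma}\label{Lcollapse}
For every $N$ there are integers $H,j_*$ and $\eta>0$ such that, for all large
$\gl$, the interval $[H,H+N]$ collapses in $j_*$ steps with probability at least
$2\eta$.
\end{lemma}

\begin{proof}
Put $\cE=\cE(\sqrt{\ln\gl})$ and $\zeta=1-\theta/(2\beta)\in(0,1)$. Suppose that the
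nodes of $\xi$ with depths in $I$ are regular, and that $G$ is nondecreasing on
$I$. Since $y_t$ drops by at least $\theta\|I\|$ across $I$, \eqref{ef} gives
\begin{equation}\label{econtract}
\|\GG(I)\|\le\zeta\|I\|+C_1
\end{equation}
for a constant $C_1$.

Write $\zz=0^m$. There are words $v_1,v_2$ of equal length, both ending in $\zz$,
with $\rho=\ln(P_\zz(v_1)/P_\zz(v_2))>0$. Otherwise $P_\zz(w\zz)$ would depend only
on $|w|$, and $P$ would be flat. Replacing $v_1,v_2$ by powers, we can make $\rho$
as large as we wish. For $0\le i\le M$, let
\[
w_i=\zz\;v_1^iv_2^{M-i}\;0^N\;v_1^{M-i}v_2^i,\qquad H=m+M|v_1|.
\]
All the $w_i$ have the same length, probability and context. If $\xi$ begins with
$w_i$, then $y_H=y_*+i\rho$, where $y_*$ does not depend on $i$. On $\cE$ we then
have
\begin{equation}\label{ebox}
\GG([H,H+N])\subseteq B_i:=[c_i-C_2,c_i+C_2],\qquad c_i=H+f(y_*+i\rho),
\end{equation}
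with an integer $C_2$ that depends on $N$ but not on $\rho$ or $M$.

Fix $\rho$ so large that, by \eqref{ef}, $2C_2<c_{i+1}-c_i\le C_3$ for some $C_3$.
The $B_i$ are then disjoint, and lie in a deterministic interval $B$ with
$\|B\|\le\ell:=C_3M+2C_2$. Fix $M>1+C_1/(1-\zeta)$, and then $j$ with
$\zeta^j\ell\le1$. For large $\gl$, the interval $B$ lies beyond depth $|w_0|$.

Condition on $\xi$ beginning with $w_0$; the event $\cE$ still holds whp. Reveal
the environment, and then $\xi$ letter by letter. While crossing $B$, require that
$\xi$ always move to a child at which $G$ is at least its current value. Require
the same while crossing $\GG(B),\dots,\GG^{j-1}(B)$. Abandon the procedure if one
of these intervals contains an irregular node or does not lie beyond its
predecessor. By \eqref{ehull}, this does not happen on $\cE$.

Each interval is known before it is reached. By \eqref{echild}, each requirement
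is met with conditional probability at least $\gd$. By \eqref{econtract}, there
are at most $j\ell$ requirements. So the procedure is completed with probability
at least $\gd^{j\ell}-o(1)$. In that case $G$ is nondecreasing on each of the
intervals, and
\[
\|\GG^j(B)\|\le\zeta^j\ell+C_1/(1-\zeta)<M.
\]
The $M+1$ intervals $\GG^j(B_i)$ lie in $\GG^j(B)$ and, by monotonicity, overlap
only at endpoints. One of them is therefore a point. Hence there is a
deterministic $i$, possibly depending on $\gl$, such that $B_i$ collapses in $j$
steps with conditional probability at least $\gd^{j\ell}/(2M+2)$.

This last event concerns only $\xi$ and the environment below $w_0$. It has the
same probability given that $\xi$ begins with $w_i$, because $w_0$ and $w_i$ have
the same depth, intensity and context. Since $Q(w_i)\ge\gd^{|w_i|}$, the lemma
follows from \eqref{ebox}, with $j_*=j+1$.
\end{proof}

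\begin{lemma}\label{Lmerge}
Fix $\gamma\in(0,1)$ and let $R=\ln\gl\to\infty$. In the trie built from the
environment and $\xi$, whp the number of steps needed to isolate $\xi$, when the
compression is started at $\xi|_t$, is the same for all $0\le t\le R^{1-\gamma}$.
\end{lemma}

\begin{proof}
Let $I_0$ be this range of $t$, and $I_j=\GG^j(I_0)$. Put
\[
j_1=\lceil(1-\gamma)\chi\ln R\rceil,\quad
j_2=\lfloor(1-\gamma/2)\chi\ln R\rfloor,\quad
Y=R^{\gamma/4},\quad \ell=\lceil R^{\gamma/8}\rceil.
\]
By \eqref{ehull}, on $\cE(Y)$ all prefixes of $\xi$ down to depth $\max I_{j_2}$
are regular, and hence filled. Inserting $\xi$ can change only the status of its
own prefixes. So $G$ describes the true steps started in $I_0,\dots,I_{j_2-1}$,
and none of these steps isolates $\xi$. It therefore suffices to show that whp
$I_{j_2}$ is a point.

Fix $N$, and take $H,j_*,\eta$ from Lemma~\ref{Lcollapse}. Let $g(v)$ be the
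probability that $[|v|+H,|v|+H+N]$ collapses in $j_*$ steps, given the environment
and given that $\xi$ begins with $v$. It depends only on the environment below
$v$, and $\E g(v)\ge2\eta$ if $y(v)$ is large. Call $v$ \emph{favourable} if
\[
\sum_{|w|=\ell}Q_v(w)g(vw)\ge\eta.
\]
If $y(v)\ge Y$, this is a sum of independent terms, with mean at least $2\eta$ and
variance at most $(1-\gd)^\ell$. There are $O(R)$ prefixes of $\xi$ with
$y_t\ge Y$. By Chebyshev's inequality, whp all of them are favourable.

Reveal the environment, and then proceed in stages $j=0,\dots,j_2-1$. At stage
$j$ the interval $I_j$ is known. We reveal $\xi$ to depth $\max I_j$, which
determines $I_{j+1}$. We kill the process if a revealed prefix is irregular or
unfavourable, or if $\min I_{j+1}<\max I_j+\ell+H$. By \eqref{ehull} and the last
paragraph, whp it is never killed. Let $\cH_j$ be the information available
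before stage $j$. Put $\Delta_j=\|I_j\|$ if the process is alive at that time, and
$\Delta_j=0$ otherwise. The value $0$ is absorbing.

Let $V_j=\max_{s,t\in I_j}|y_s-y_t-h(t-s)|$. While the process is alive, the
letters of $\xi$ in $I_j$ have not been revealed before stage $j$. Doob's
inequality thus gives $\E(V_j\mid\cH_j)=O(1+\sqrt{\Delta_j})$. If the process
survives stage $j$, then by \eqref{ef}, for $s,t\in I_j$,
\[
G(t)-G(s)=(1-\kk)(t-s)+O\bigl(1+\sqrt{\Delta_j}+V_j\bigr).
\]
So $e_j=\E\Delta_j$ satisfies $e_{j+1}\le(1-\kk)e_j+C\sqrt{e_j}+C$. It follows that
$\sqrt{e_{j+1}}\le\sqrt{1-\kk}\,\sqrt{e_j}+C$. Since
$(1-\kk)^{j_1}R^{1-\gamma}\le1$, we obtain
\begin{equation}\label{etight}
\E\Delta_j\le C_4\qquad(j_1\le j\le j_2),
\end{equation}
where $C_4$ does not depend on $N$.

Now let $1\le j\le j_2-j_*$ and $1\le\Delta_j\le N$. The prefix of $\xi$ of length
$\min I_j-H-\ell$ contains all letters revealed so far. If it is unfavourable, the
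process is killed at stage $j$. If it is favourable, then $I_j$ collapses in $j_*$
steps with conditional probability at least $\eta$. In either case
$\P(\Delta_{j+j_*}=0\mid\cH_j)\ge\eta$. The time of absorption lies in
$(j,j+j_*]$ for at most $j_*$ values of $j$, so
\[
\sum_{j=j_1}^{j_2-j_*}\P(1\le\Delta_j\le N)\le j_*/\eta .
\]
As $j_2-j_1\to\infty$, some term of this sum is $o(1)$. For that $j$,
\eqref{etight} gives
$\P(\Delta_{j_2}>0)\le\P(\Delta_j>0)\le C_4/N+o(1)$. Since $N$ is arbitrary, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $n,n'\to\infty$ along two sequences, with integers $j,j'$ such that
\begin{equation}\label{eseq}
\chi\ln\ln n-j\to t,\qquad\chi\ln\ln n'-j'\to t,\qquad
\ln n,\ \ln n'\to s\ \text{ in }\mathbb T.
\end{equation}
We claim that
\begin{equation}\label{ecauchy}
\dtv\bigl(D_n(\ga)-j,\ D_{n'}(\ga)-j'\bigr)\to0 .
\end{equation}

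The values of $S(\xi|_k)$, at the successive $k$ for which $\xi|_k$ ends in $\zz$,
form a delayed renewal process whose increments have finite mean. Its span is $d$,
with $d=0$ meaning nonarithmetic. Indeed, the numbers $\lim_iS(w^i)/i$ are the
weights of the closed walks in the graph of contexts, and each of them is a
difference of the weights of two closed walks through $\zz$. By the renewal
theorem \cite[Chapter XI]{feller}, the overshoot of this process over a level
converges in distribution as the level tends to infinity, along a coset of
$d\mathbb Z$ if $d>0$. (See \cite{janson12} for this use of renewal theory in
tries.)

Fix a large $R$. If $d>0$, choose it so that $s-R$ is not congruent modulo $d$ to
any of the countably many values of the delay. Let $\tau$ be the first $k$ such
that $\xi|_k$ ends in $\zz$ and $nP(\xi|_k)\le e^R$. Then $nP(\xi|_\tau)$ converges
in distribution to a random variable $\gl\le e^R$, and $R-\ln\gl$ is tight as $R$
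varies. The limit is the same for $n'$.

Given $\xi|_\tau$, the number of other strings with this prefix is
$\Bi(n-1,P(\xi|_\tau))$. These strings and $\xi$ continue independently according
to $P_\zz$. Hence the strings below $\xi|_\tau$ converge in total variation to the
Poisson model above, with $Q=P_\zz$ and the random intensity $\gl$. We can thus
couple the two tries so that, with probability $1-o(1)$, both subtries coincide
with one copy of this model.

Choose the integer $i$ for which $r=e^{(t+i)/\chi}$ lies in
$((1-\kk)R/2,R/2]$. Both $(1-\kk)^{j-i}\ln n$ and $(1-\kk)^{j'-i}\ln n'$ tend to
$r$. The following statements hold with probability tending to $1$ when first
$n,n'\to\infty$ and then $R\to\infty$.

By \eqref{ephase}, after $j-i$ steps in the first trie and $j'-i$ steps in the
second, the number of remaining strings is $\exp(r+O(R^{1-\eps}))$ in both. In the
common subtrie, for any given $k\le(R-r/2)/h$, the number of strings that share
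$k$ letters with $\xi$ is $\exp(R-hk+O(R^{1-\eps}))$. This number is monotone in
$k$. Both compressions are therefore inside the common subtrie, at depths in
\[
[k_0,\;k_0+3R^{1-\eps/2}],\qquad k_0=\lfloor(R-r)/h-R^{1-\eps/2}\rfloor.
\]
Condition on $\gl$ and on the first $k_0$ letters of $\xi$ in this subtrie. Below
these letters we have a Poisson model whose intensity has logarithm
$(1+o(1))r$. By Lemma~\ref{Lmerge} with $\gamma=\eps/3$, the two compressions need
the same number of further steps. Hence $D_n(\ga)-j=D_{n'}(\ga)-j'$, which proves
\eqref{ecauchy}.

Every pair $(t,s)$ occurs in \eqref{eseq}, since $\ln n$ goes around $\mathbb T$ in
vanishing increments while $\ln\ln n$ changes by $o(1)$. By \eqref{ecauchy}, the
laws of $D_n(\ga)-j$ form a Cauchy sequence in total variation, with a limit
$\pi_{t,s}$ that depends only on $(t,s)$. Replacing $j$ by $j-1$ gives the shift
relation. A diagonal argument gives continuity, and compactness of
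$[0,1]\times\mathbb T$ gives the convergence stated in the theorem.

Finally, $\phi_n(\ga)=\chi\ln\ln n+O(1)$. The exponential tails in
Theorem~\ref{T3} therefore imply the convergence of the moments and their
continuity in $(t,s)$. We take $\Psi_1(t,s)$ to be the mean of $\pi_{t,s}$ minus
$t$, and $\Psi_2(t,s)$ to be its variance. By \eqref{eunb}, the support of
$\pi_{t,s}$ is unbounded, and so $\Psi_2>0$.
\end{proof}

\end{document}
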